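\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\EE{{\mathcal E}}
\def\CC{{\mathcal C}}
\def\one{{\mathbf 1}}
\def\dd{{\rm d}}
\def\pa{\partial}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\res}{res}
\def\proof{\noindent{\bf Proof.} }
\def\qed{Q.E.D.\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Toeplitz minors, minimal Toda orbits and the rank of isomonodromic tau functions}

\bigskip\bigskip
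{\bf Abstract}
\end{center}
Bertola and Gekhtman proved that a shifted Toeplitz determinant of a symbol with rational logarithmic derivative is the isomonodromic tau function of a $2\times2$ system. We extend this to every minor of the Toeplitz (or Hankel) matrix, and to the moment determinant of any two spaces of rational functions. A minor whose rows form $r$ runs of consecutive integers and whose columns form $s$ runs is, up to an elementary factor, the tau function of a system of rank $r+s$. We also bound the rank from below, for non-degenerate symbols with sufficiently many Toda times acting in the usual way at infinity. The shifted Toeplitz determinants are then the only minors that admit a $2\times 2$ system, and for no $r,s$ can the bound $r+s$ be improved. Finally we treat all minimal irreducible co-adjoint orbits of the Borel group, a problem left open by Bertola and Gekhtman. Their inverse spectral problem is solved by biorthogonal rational functions, and their Toda tau functions are isomonodromic of rank two or three.

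\tableofcontents

\section{Introduction}
A moment functional $\LL$ with moments $\mu_k=\LL(z^k)$ solves many lattices of Toda type at once. The flows act on it by
\begin{equation}\label{flow}
\LL_t(\bullet)=\LL\big({\rm e}^{-\sum_J t_Jz^J/J}\,\bullet\big),
\end{equation}
and a lattice is selected by choosing a co-adjoint orbit of the group of upper triangular matrices. On the elementary orbits of Faybusovich and Gekhtman \cite{FG1,FG2} the tau functions are the shifted Toeplitz determinants $\det[\mu_{\ell+j-i}]$. When $\LL$ is semiclassical, that is, given by a weight with rational logarithmic derivative, Bertola and Gekhtman \cite{BG} identified these determinants with the Jimbo--Miwa--Ueno tau functions \cite{JMU} of $2\times2$ rational connections. This unified earlier results on Hankel \cite{BEH} and Toeplitz \cite{ITW} determinants. Bertola \cite{B} later reached the determinants of multiple orthogonal polynomials and of Cauchy bimoments by means of Schlesinger transformations.

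The theorem of \cite{BG} has two restrictions. The first is that rows and columns must be consecutive. General Toeplitz minors occur as averages of characters over the unitary group \cite{BD}, and Petrov \cite{P} has recently asked for an isomonodromic description of their rationally tilted versions. The second is that the orbit must be elementary. All irreducible orbits of the least possible dimension are classified in \cite{BG}, but the search for a theory of orthogonal functions on the non-elementary ones is left there as an open problem.

We remove both restrictions and study how large the connection has to be. Our object is the determinant
$$\Delta(U,W)=\det[\LL(u_iw_j)]$$
built on bases of two $n$-dimensional spaces $U,W$ of rational functions. The relevant invariant is the {\em defect} $\delta(U)=\dim(U+xU)-\dim U$. For a space spanned by monomials it counts the runs of consecutive exponents.

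We first show that $\Delta(U,W)$ is an isomonodromic tau function of rank $\delta(U)+\delta(W)$, with respect to all the isomonodromic times (Theorem \ref{main}). We then prove lower bounds for the rank of {\em any} isomonodromic family that has this tau function and in which the Toda times multiply a constant diagonal matrix in the exponent at infinity. Under an explicit condition on the number of times, rank two occurs only if $\delta(U)=\delta(W)=1$ (Theorem \ref{converse}). This is a converse to the theorem of \cite{BG}. For every pair of defects there are also Toeplitz minors for which $\delta(U)+\delta(W)$ is the least possible rank (Theorem \ref{sharp}). Lastly, we attach to each minimal orbit an explicit flag of spaces of rational functions, of defect one or two, and thereby solve its inverse spectral problem (Theorem \ref{inverse}). The Toda tau functions of all minimal orbits are therefore isomonodromic, and rank three cannot in general be avoided (Theorem \ref{orbittau}).

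Several tools are borrowed. The matrix problem of Section 3 and its Christoffel--Darboux formula are those of the multiple orthogonal polynomials of mixed type of Daems and Kuijlaars \cite{DK}; see \cite{AvMV} for their relation to KP. That a Schlesinger transformation multiplies a tau function by a determinant goes back to \cite{JM} and was developed in \cite{BC,IMT}. Once suitable bases are chosen, Theorem \ref{main} belongs to this circle of ideas, and its case $\delta(W)=1$ is a degenerate instance of \cite[\S7]{B}. The formula for second derivatives in Section 6 is a form of the matrix resolvent formula \cite{BE,BDY}. Orthogonal rational functions were related to diagonal-plus-semiseparable matrices in \cite{VB}, and the inverse problem for Coxeter double Bruhat cells was solved in \cite{GSV}. To our knowledge the reduction of a general minor to rank $\delta(U)+\delta(W)$, the lower bounds, and the treatment of all minimal orbits are new.

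\section{Setting}
We write $\PP_k$ for the polynomials of degree less than $k$, and $\res_c h$ for the residue of $h(x)\,\dd x$ at $c$. Let $U,W\subset\C(x)$ have bases $u_1,\dots,u_n$ and $w_1,\dots,w_n$, and let $\LL$ be a linear functional defined on all the products $x^ku_iw_j$, $k\geq0$. Put
\begin{equation}\label{gram}
G_{ij}=\LL(u_iw_j),\qquad \Delta=\det G,\qquad K(x,y)=\sum_{i,j}(G^{-1})_{ji}\,u_i(x)w_j(y).
\end{equation}
A change of bases multiplies $\Delta$ by a constant. The kernel $K$ is defined when $\Delta\ne0$ and does not depend on the bases.

\begin{lemma}\label{kron}
If $\delta(U)=r$, there are $f_1,\dots,f_r\in U$ and integers $n_a\geq1$ such that $U=\bigoplus_{a=1}^r f_a\PP_{n_a}$.
\end{lemma}
\proof Every non-zero member of the pencil $u\mapsto(\alpha x+\beta)u$ from $U$ to $U+xU$ is injective, and the images span the target. Kronecker's normal form of a pencil \cite[Ch.~XII]{G} therefore contains only blocks isomorphic to the pencil $\PP_k\to\PP_{k+1}$ with $k\geq1$. Each block is a summand $f\PP_k$ of $U$ and contributes one to the defect. \qed

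We fix decompositions
\begin{equation}\label{bases}
U=\bigoplus_{a=1}^r f_a\PP_{n_a},\qquad W=\bigoplus_{b=1}^s g_b\PP_{m_b},\qquad N:=r+s,
\end{equation}
in which each $f_a,g_b$ is a product of integer powers of factors $x-c$. From now on $\Delta$ is computed in the bases $x^kf_a$ and $x^lg_b$.

\begin{example}\rm
The Toeplitz minor $\det[\mu_{j-i}]_{i\in I,\,j\in I'}$ corresponds to $U=\langle x^{-i}\rangle_{i\in I}$ and $W=\langle x^j\rangle_{j\in I'}$. Here $r$ and $s$ are the numbers of maximal runs of consecutive integers in $I$ and $I'$, the $n_a,m_b$ are their lengths, and the $f_a,g_b$ are monomials. Hankel minors are treated in the same way. The shifted Toeplitz determinants are the case $r=s=1$.
\end{example}

\section{Christoffel--Darboux formula}
This section is algebraic, and we only assume $\Delta\neq0$. Matrices of size $N$ are divided into blocks of sizes $r$ and $s$. Let $f,g$ be the columns with entries $f_a,g_b$, and introduce the formal series
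\begin{equation}\label{S}
S(x)=\LL_z\Big(\frac{f(z)g^t(z)}{z-x}\Big)=-\sum_{k\geq0}\frac{\boldsymbol\mu_k}{x^{k+1}},\qquad
E=\begin{pmatrix}\one&S\\0&\one\end{pmatrix}.
\end{equation}
A row $\xi\in\C[x]^r$ and a column $\eta\in\C[x]^s$ are paired by
$$\langle\xi,\eta\rangle=\LL(\xi fg^t\eta)=\res_\infty\,\xi S\eta .$$
Let $\mathcal U$ consist of the rows with $\deg\xi_a<n_a$, and $\mathcal W$ of the columns with $\deg\eta_b<m_b$. The Gram matrix of their monomial bases $\xi^{(i)},\eta^{(j)}$ is $G$. Hence there is a unique $N\times r$ polynomial matrix $P$ whose rows satisfy
\begin{align*}
&P_a\in x^{n_a}e_a^t+\mathcal U, &&\langle P_a,\mathcal W\rangle=0 &&(a\leq r),\\
&P_{r+b}\in\mathcal U, &&\langle P_{r+b},x^le_{b'}\rangle=-\delta_{bb'}\delta_{l,m_b-1} &&(b,b'\leq s,\ 0\leq l<m_{b'}).
\end{align*}
The polynomials of the second kind complete it to a square matrix:
$$\widetilde P(x)=\LL_z\Big(\frac{P(z)-P(x)}{z-x}f(z)g^t(z)\Big),\qquad R=[\,P\ |\ \widetilde P\,].$$
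The $(i,b)$ entry of $PS+\widetilde P$ is $-\sum_l\langle P_i,x^le_b\rangle x^{-l-1}$. The conditions on $P$ therefore say that
\begin{equation}\label{norm}
RE=\widehat Y x^{D},\qquad \widehat Y=\one+O(x^{-1}),\qquad D=\diag(n_1,\dots,n_r,-m_1,\dots,-m_s).
\end{equation}
Since $\tr D=0$, the polynomial $\det R$ equals $1$. Let $P^\star$ be the matrix formed by the last $s$ rows of $R^{-1}$, so that $P^\star P=0$ and $P^\star\widetilde P=\one$. These are also the last $s$ rows of $x^{-D}\widehat Y^{-1}$. Thus row $b$ of $P^\star$ has degree at most $m_b$.

\begin{proposition}\label{CD}
We have
\begin{equation}\label{cd}
(x-y)K(x,y)=g^t(y)P^\star(y)P(x)f(x).
\end{equation}
For any variation of the matrix moments $\boldsymbol\mu_k$,
\begin{equation}\label{var}
\dd\ln\Delta=\res_\infty\tr\big((R^{-1}R')_{21}\,\dd S\big).
\end{equation}
\end{proposition}
\proof The matrix $\mathbf K(x,y)=P^\star(y)P(x)/(x-y)$ is polynomial. Its $(b,a)$ entry has degree less than $n_a$ in $x$ and less than $m_b$ in $y$. So $\mathbf K=\sum C_{ji}\,\eta^{(j)}(y)\xi^{(i)}(x)$ for a constant matrix $C$.

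For $\eta\in\mathcal W$ write $\eta(x)=\eta(y)+(x-y)\tilde\eta(x)$. Then $\deg\tilde\eta_b<m_b-1$, so $\tilde\eta$ is orthogonal to all rows of $P$. Using $P^\star(y)P(y)=0$ we get
$$\langle\mathbf K(\cdot,y),\eta\rangle=P^\star(y)\widetilde P(y)\eta(y)=\eta(y).$$
This means $CG=\one$, which gives (\ref{cd}). Furthermore
$$\dd\ln\Delta=\tr(C\,\dd G)=\res_\infty\tr\big(\mathbf K(x,x)\,\dd S\big),$$
and $\mathbf K(x,x)=P^\star P'=(R^{-1}R')_{21}$. \qed

\section{Moment functionals of integral type and ODE}
We now let $\LL$ be semiclassical:
$$\LL(h)=\sum_j\varkappa_j\int_{\Gamma_j}h(z){\rm e}^{-V(z)}\dd z,\qquad V=V_\infty+\sum_{c\neq\infty}V_c,$$
where
\begin{equation}\label{V}
V_\infty=\sum_{J=1}^d\frac{t_J}Jx^J,\qquad V_c=\sum_{J=1}^{d_c}\frac{t^{(c)}_J}{J(x-c)^J}-t_0^{(c)}\ln(x-c).
\end{equation}
Let $\CC$ be a finite set containing $\infty$, the poles of $V'$, the zeros and poles of the $f_a,g_b$, and the ends of the contours. Each contour carries a continuous branch of ${\rm e}^{-V}$ and avoids $\CC$ except at its ends, if it has any. An end is of one of two kinds. Either it lies inside a sector in which ${\rm e}^{-V}$ decays faster than any power, or it is a {\em hard edge}, meaning a finite point at which all the weights $w_{ab}=f_ag_b{\rm e}^{-V}$ are holomorphic. This covers the contours used in \cite{BG}.

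The {\em times} are the $t_J$, the $t_J^{(c)}$ with $J\geq1$, and the positions of the finite points of $\CC$. We call $t_1,\dots,t_d$ the {\em Toda times}. The $\varkappa_j$, the $t_0^{(c)}$ and the multiplicities of the zeros and poles of $f_a,g_b$ stay fixed. The symbol $\dd$ denotes the differential in the times at fixed $x$.

\begin{definition}\label{iso}
An isomonodromic family is a compatible system $\Psi'=A\Psi$, $\dd\Psi=\Omega\Psi$, with $A,\Omega$ rational in $x$, together with a formal solution $Y_c\Theta_c$ of both equations at each pole $c$ and at $c=\infty$. Here $Y_c$ is an invertible power series in the local parameter, $Y_\infty=\one+O(x^{-1})$, and $\Theta_c={\rm e}^{T_c}$. The matrix $T_c$ is diagonal and is the sum of a polar part and a logarithmic term with constant coefficient. At a finite simple pole we also allow $\Theta_c={\rm e}^{T_c}(x-c)^{N_c}$, with $N_c$ constant and strictly upper triangular. The rank of the family is the size of $A$, and its tau function is defined by
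\begin{equation}\label{jmu}
\dd\ln\tau=-\sum_c\res_c\tr\big(Y_c^{-1}Y_c'\;\dd\Theta_c\,\Theta_c^{-1}\big).
\end{equation}
\end{definition}
This is the definition of \cite{JMU}, with the hard edges of \cite{BEH,BG} included. As in \cite{B}, the leading coefficients of $A$ need not have distinct eigenvalues. For $r>1$ or $s>1$ ours have repeated eigenvalues at the irregular poles, and the closedness of (\ref{jmu}) will follow from its evaluation.

The first expression in (\ref{S}) now defines a function analytic off the contours, which we still call $S$. Set
\begin{equation}\label{Psi}
\Phi=\diag\Big(f_1,\dots,f_r,\frac{{\rm e}^V}{g_1},\dots,\frac{{\rm e}^V}{g_s}\Big)=\diag({\rm e}^{v_1},\dots,{\rm e}^{v_N}),\qquad \Psi_0=E\Phi,\qquad\Psi=R\Psi_0 .
\end{equation}
Each $v_j$ splits as $\sum_{c\in\CC}v_{j,c}$, with terms of the form (\ref{V}). Let $\mathcal N$ be the matrix whose $(1,2)$ block is filled with ones and whose other blocks vanish. Across $\Gamma_j$, with the branch of $V$ used there, both $\Psi_0$ and $\Psi$ have the constant jump $\one+2\pi{\rm i}\varkappa_j\mathcal N$.

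\begin{proposition}\label{ode}
Both $\Psi_0$ and $\Psi$ define isomonodromic families of rank $N$ with poles in $\CC$. The formal solutions $Y^0_c\Theta_c^0$ of the first are upper triangular. Those of the second are given by
\begin{equation}\label{local}
Y_c=RY_c^0,\quad\Theta_c=\Theta_c^0\quad(c\ne\infty);\qquad Y_\infty=\widehat Y\Phi_\infty,\quad\Theta_\infty=x^D\Theta^0_\infty,
\end{equation}
where $\Phi_\infty=\one+O(x^{-1})$ is diagonal and $Y_\infty^0=E\Phi_\infty$.
\end{proposition}
\proof The matrices $\Psi_0'\Psi_0^{-1}$ and $\Omega_0=\dd\Psi_0\,\Psi_0^{-1}$ are upper triangular, with rational diagonal entries $v_j'$ and $\dd v_j$. Their only other non-zero entries are $\pa S_{ab}-\rho S_{ab}$, where $\pa$ stands for $\pa_x$ or $\dd$, and $\rho=\pa w_{ab}/w_{ab}$ is rational. Integrating by parts in the first case, and differentiating under the integral in the second, we find that such an entry equals
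$$\sum_j\varkappa_j\int_{\Gamma_j}\frac{\rho(z)-\rho(x)}{z-x}\,w_{ab}(z)\,\dd z$$
plus boundary terms with simple poles at the hard edges. The integral converges, because $\rho w_{ab}$ is holomorphic at a hard edge. It is rational in $x$, with poles in $\CC$.

At a point $c\in\CC$ that is not a hard edge, expanding $1/(z-x)$ gives an asymptotic power series for $S$. It is the same in all sectors and may be differentiated in $x$ and in the times. Write $\Phi=\Phi_c{\rm e}^{T_c}$, where $T_c$ is the singular part of $\ln\Phi$ at $c$. Then $Y_c^0=E\Phi_c$ and $\Theta^0_c={\rm e}^{T_c}$.

At a hard edge, $S_{ab}=\widetilde S_{ab}+\sigma_cw_{ab}\ln(x-c)$, with $\widetilde S$ holomorphic and $\sigma_c$ a constant. Hence
$$\Psi_0=\begin{pmatrix}\one&\widetilde S\\0&\one\end{pmatrix}\Phi_c\;{\rm e}^{T_c}(x-c)^{\sigma_c\mathcal N}.$$
The logarithmic derivative of the last two factors has at most a simple pole, again because the $w_{ab}$ are holomorphic.

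The statements about $\Psi$ follow from (\ref{norm}) and from the fact that $R$ and $R^{-1}$ are polynomial. \qed

\section{Isomonodromic tau function}
Order the points of $\CC$ in any way that puts $\infty$ last.

\begin{theorem}\label{main}
Let $\LL$ be semiclassical and let $U,W$ be $n$-dimensional spaces of rational functions, as above. Where $\Delta(U,W)\neq0$, the matrix $\Psi$ defines an isomonodromic family of rank $\delta(U)+\delta(W)$. Its tau function is, up to a constant factor,
\begin{equation}\label{tau}
\tau=\tau_0\,\Delta(U,W),\qquad \ln\tau_0=\sum_{j=1}^N\ \sum_{c<c'}\res_c\, v_{j,c}'\,v_{j,c'}\,.
\end{equation}
\end{theorem}
\proof Let $\omega$ and $\omega_0$ be the forms (\ref{jmu}) for $\Psi$ and $\Psi_0$. By triangularity only diagonal entries contribute to $\omega_0$, and
$$\omega_0=-\sum_j\sum_{c\neq c'}\res_c\,v_{j,c'}'\,\dd v_{j,c}\,.$$
The logarithmic term of $T_\infty$ does not affect this formula, since $\dd v_{j,\infty}$ is a polynomial without constant term. For $c<c'$, integration by parts and the residue theorem give
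$$\dd\res_c v'_{j,c}v_{j,c'}=-\res_cv'_{j,c'}\,\dd v_{j,c}-\res_{c'}v'_{j,c}\,\dd v_{j,c'}\,.$$
Thus $\omega_0=\dd\ln\tau_0$.

Put $B=R^{-1}R'$, a polynomial matrix, and $\Xi=\dd\Phi\,\Phi^{-1}$. By (\ref{local}), a finite point $c$ contributes to $\omega-\omega_0$ the term
$$-\res_c\tr\big(B\,Y_c^0\,\dd\Theta_c\Theta_c^{-1}(Y_c^0)^{-1}\big)=-\res_c\tr(B\,\Omega_0),$$
because $\dd Y_c^0(Y_c^0)^{-1}$ has no pole at $c$. The function $\tr(B\Omega_0)$ is rational, and $\Omega_0=\dd E\,E^{-1}+E\,\Xi E^{-1}$. So the finite points together contribute
\begin{equation}\label{finite}
\res_\infty\tr(B\,\Omega_0)=\res_\infty\tr(B_{21}\,\dd S)+\res_\infty\tr(E^{-1}BE\,\Xi).
\end{equation}

The point at infinity contributes $-\res_\infty\tr(\widehat Y^{-1}\widehat Y'\,\dd T_\infty)$. Here $\dd T_\infty$ can be replaced by $\Xi$, since $\widehat Y^{-1}\widehat Y'=O(x^{-2})$ and $\Xi-\dd T_\infty=O(x^{-1})$. By (\ref{norm}), the matrices $\widehat Y^{-1}\widehat Y'$ and $E^{-1}BE-D/x$ have the same diagonal. The term $D/x$ gives no residue, because the expansion of $\Xi$ at infinity has no constant term. The contribution of infinity therefore cancels the last term of (\ref{finite}). What remains is $\dd\ln\Delta$, by (\ref{var}). \qed

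\begin{corollary}
A minor of a semiclassical Toeplitz or Hankel matrix with $r$ runs of rows and $s$ runs of columns equals $\tau/\tau_0$ for an isomonodromic family of rank $r+s$. The poles of the family lie among $0$, $\infty$, the poles of $V'$ and the hard edges.
\end{corollary}

\begin{example}\rm
The tilted minors of \cite{P} are
$$\det\Big[\oint\theta_i(z)\xi_j(z)\varphi(z)z^{j-i}\frac{\dd z}{2\pi{\rm i}z}\Big]_{i,j=1}^n,\qquad\varphi=\exp\sum_{k=1}^M\mathsf t_k(z^k+z^{-k}).$$
Suppose that the tilts $\theta_i,\xi_j$ are rational, with no poles on the unit circle, and that the minor is not identically zero. It is then a constant multiple of $\Delta(U,W)$ for $U=\langle z^{-i}\theta_i\rangle$ and $W=\langle z^j\xi_j\rangle$. Restricting (\ref{tau}) to the times $\mathsf t_k$ identifies it with an isomonodromic tau function up to an explicit factor, as anticipated in \cite[\S5.3]{P}.
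\end{example}

\section{Infinitesimal deformations and the minimal rank}
We now ask whether a smaller system could have the same tau function. Only the Toda times $t=(t_1,\dots,t_d)$ are varied, in a connected domain where the contours stay admissible.

\begin{definition}\label{real}
A realization of $\Delta$ is an isomonodromic family, defined on some open set of $t$, with the following properties. The exponent at infinity is $T_\infty=\Lambda V_\infty(x)+(\text{terms independent of }t)$, where $\Lambda$ is a constant diagonal matrix. The finite poles and their $\Theta_c$ do not depend on $t$. The function $\ln\tau-\ln\Delta$ is affine in $t$.
\end{definition}
The family of Theorem \ref{main} is a realization with $\Lambda=\diag(0_r,\one_s)$. The definition does not restrict $\Lambda$, the monodromy, or the number and orders of the finite poles.

After absorbing common factors and denominators into ${\rm e}^{-V}$, we may assume that $U$ and $W$ consist of polynomials, of degrees at most $d_U$ and $d_W$, and that $\LL$ is defined on $\C[x]$. We make the hypothesis
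\begin{equation}\label{hyp}
\LL\text{ annihilates no non-zero ideal of }\C[x],\qquad d\geq d_U+d_W+4 .
\end{equation}
The first condition is needed at a single value of $t$, and it holds for every positive weight on the line or on the circle.

The {\em rank} of a function of $x,y$ is the least number of products $a(x)b(y)$ of which it is a sum. Define
\begin{equation}\label{F}
F(x,y)=(x-y)^2K(x,y)K(y,x),\qquad \varrho(U,W)=\max\rank F,
\end{equation}
where the maximum is over all linear functionals on $\C[x]$ with $\Delta\neq0$. Such functionals exist: take a sum of evaluations at $n$ generic points.

\begin{proposition}\label{bound}
Under (\ref{hyp}), a realization of $\Delta(U,W)$ of rank $N'$ satisfies $N'^2-1\geq\varrho(U,W)$.
\end{proposition}
\proof Write $\pa_J=\pa/\pa t_J$. Put $h_{IJ}=IJ\,\pa_I\pa_J\ln\Delta$, with $h_{0J}=h_{I0}=0$, and
$$\mathcal H_{IJ}=h_{I+1,J-1}-2h_{IJ}+h_{I-1,J+1},\qquad1\leq I,J\leq d-1 .$$
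We compute the matrix $\mathcal H$ in two ways.

First use the realization. Let $Y=Y_\infty$ and $M=Y\Lambda Y^{-1}=\sum_{k\geq0}M_kx^{-k}$. The $t_I$ component of $\Omega$ has no finite poles, so it is the polynomial part $(x^IM)_+/I$. Therefore
$$Z:=\pa_IY\,Y^{-1}=\big((x^IM)_+-x^IM\big)/I,\qquad \pa_I(Y^{-1}Y')=Y^{-1}Z'Y.$$
Differentiate $J\pa_J\ln\tau=-\res_\infty x^J\tr(Y^{-1}Y'\Lambda)$. Since $\tr M^2$ is constant, we obtain
$$h_{IJ}=-\res_\infty x^J\tr\big(((x^IM)_+)'M\big)=\sum_{k=0}^{I-1}(I-k)\tr(M_kM_{I+J-k}).$$
The right side vanishes for $I=0$. It also vanishes for $J=0$, where it is $I/2$ times the coefficient of $x^{-I}$ in $\tr M^2$. Taking second differences gives $\mathcal H_{IJ}=\tr(M_IM_J)$. The $M_k$ with $k\geq1$ are traceless, so
\begin{equation}\label{upper}
\rank\mathcal H\leq N'^2-1 .
\end{equation}

Next differentiate $\ln\det G$ twice, using (\ref{flow}):
$$h_{IJ}=\LL\big(x^{I+J}K(x,x)\big)-\LL_x\LL_y\big(x^Iy^JK(x,y)K(y,x)\big).$$
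This expression also vanishes when $I=0$ or $J=0$. Hence
$$\mathcal H_{IJ}=-\LL_x\LL_y\big(x^{I-1}y^{J-1}F(x,y)\big).$$
The polynomial $F$ has degree at most $e=d_U+d_W+2$ in each variable, and $e+1\leq d-1$. The corner of $\mathcal H$ of size $e+1$ is thus $-\mathsf H\widehat F\mathsf H$, where $\widehat F$ is the coefficient matrix of $F$ and $\mathsf H=(\mu_{i+j})_{i,j=0}^e$.

It remains to show that $\det\mathsf H\neq0$ and $\rank F=\varrho$ for a dense set of $t$. Up to sign, $\det\mathsf H$ is the Wronskian of $\mu_0,\dots,\mu_e$ with respect to $t_1$. If it vanished identically, some polynomial $\chi\neq0$ would satisfy $\LL_t(\chi)=0$ identically in $t_1$. Differentiating would give $\LL(x^k\chi)=0$ for all $k$, against (\ref{hyp}).

Where $\det\mathsf H\ne0$, the map $(\gamma,t_1,\dots,t_e)\mapsto\gamma(\mu_0,\dots,\mu_e)$, $\gamma\neq0$, is open, since its Jacobian is a non-zero multiple of $\det\mathsf H$. The conditions $\Delta\neq0$ and $\rank F=\varrho$ define a non-empty Zariski open cone in the space of these moments. They hold for some $t$, and by analyticity on a dense open set. Comparison with (\ref{upper}) ends the proof. \qed

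\subsection{The determinants of rank two}
\begin{theorem}\label{converse}
Under (\ref{hyp}), $\Delta(U,W)$ has a $2\times2$ realization if and only if $\delta(U)=\delta(W)=1$. In particular, the only Toeplitz minors with a $2\times2$ realization are the shifted Toeplitz determinants.
\end{theorem}
\proof Sufficiency is contained in Theorem \ref{main}. For necessity, Proposition \ref{bound} allows us to assume $\varrho\leq3$. We may also assume $n\geq2$.

We use the following fact. A non-zero symmetric rational function of rank at most three that vanishes on the diagonal has the form
\begin{equation}\label{conic}
\lambda(x)\lambda(y)\big(\rho(x)-\rho(y)\big)^2,\qquad\lambda,\rho\in\C(x).
\end{equation}
Indeed, it equals $(\mathbf v(x),\mathbf v(y))$, where the rational curve $\mathbf v$ spans a non-degenerate quadratic space of dimension at most three and lies in its null cone. In dimension one or two an irreducible curve of null vectors cannot span the space. In dimension three, suitable coordinates give $\mathbf v=\lambda\cdot(1,\rho,\rho^2)$, which yields (\ref{conic}).

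Choose distinct points $x_1,\dots,x_n$ such that evaluation at them is bijective on both $U$ and $W$. Let $\ell_i\in U$ and $\tilde\ell_i\in W$ be the Lagrange bases. The functional $h\mapsto\sum h(x_i)/c_i$ has the kernel $K=\sum c_i\ell_i(x)\tilde\ell_i(y)$. The corresponding $F$ has rank at most three, and this remains true when some $c_i$ tend to zero.

Fix $j\neq1$. Take $c_1=1$, $c_j=c$ and all other $c_i$ zero, and put $\phi=\ell_j/\ell_1$, $\tilde\phi=\tilde\ell_j/\tilde\ell_1$. Both functions vanish at $x_1$ and have a pole at $x_j$. After dividing out factors in one variable, we see that
$$(x-y)^2\,\Upsilon(x,y)\Upsilon(y,x),\qquad\Upsilon(x,y)=1+c\,\phi(x)\tilde\phi(y),$$
has the form (\ref{conic}) for every $c$.

For all but finitely many $c$, the curve $\Upsilon=0$ is non-empty and reduced, and has no horizontal or vertical component. The function (\ref{conic}) has even order along each component, so $\Upsilon(y,x)$ vanishes there too. Thus $\phi(x)\tilde\phi(y)=\phi(y)\tilde\phi(x)$ on infinitely many curves, and hence identically. It follows that $\tilde\phi=\kappa\phi$ with a constant $\kappa\neq0$.

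Now fix $c\neq0$. The function (\ref{conic}) is the square of $(x-y)\Upsilon(x,y)$. So $\lambda=\nu^2$ with $\nu$ rational, and
$$(x-y)\big(1+c\kappa\,\phi(x)\phi(y)\big)=\pm\nu(x)\nu(y)\big(\rho(x)-\rho(y)\big).$$
The right side has rank two. The left side would have rank four if $1,x,\phi,x\phi$ were linearly independent. Hence $\phi$ is a M\"obius function, namely a constant multiple of $(x-x_1)/(x-x_j)$. As this holds for all $j\ne1$,
$$U=(x-x_1)\,\ell_1\cdot\Big\langle\frac1{x-x_1},\dots,\frac1{x-x_n}\Big\rangle .$$
This is a rational multiple of $\PP_n$, so $\delta(U)=1$. Since $\tilde\phi=\kappa\phi$, the same holds for $W$. \qed

\subsection{Sharpness in every rank}
Call the decompositions (\ref{bases}) {\em separated} if the functions $x^kf_ag_b$, with $0\leq k\leq n_a+m_b$ and all $a,b$, are linearly independent.

\begin{theorem}\label{sharp}
Assume (\ref{hyp}) and let (\ref{bases}) be separated. Suppose that one of the following holds:

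\noindent{\bf (i)} $s=1$;

\noindent{\bf (ii)} all $n_a$ equal $\nu$, all $m_b$ equal $\nu'$, and $\nu+\nu'>rs$.

\noindent Then the least rank of a realization of $\Delta(U,W)$ is exactly $r+s$.
\end{theorem}
\proof By Theorem \ref{main} and Proposition \ref{bound}, it is enough to find one functional with $\rank F=N^2-1$. Take any functional with $\Delta\neq0$. In case (ii) require also that $\boldsymbol\mu_0,\dots,\boldsymbol\mu_{rs-1}$ span all $r\times s$ matrices. Separation lets us prescribe these moments freely, so a generic functional meets both requirements.

Let $\mathbf m=Pfg^tP^\star$, a traceless $N\times N$ matrix. By (\ref{cd}), $F(x,y)=-\tr(\mathbf m(x)\mathbf m(y))$. The trace form is non-degenerate on $sl(N)$, so it suffices to show that the values of $\mathbf m$ span $sl(N)$. Equivalently, we show that a constant matrix $X$ with $\tr(X\mathbf m)\equiv0$ is scalar.

We have $\tr(X\mathbf m)=\sum f_ag_b(P^\star XP)_{ba}$, and $\deg(P^\star XP)_{ba}\leq n_a+m_b$. Separation gives $P^\star XP=0$. Hence there are polynomial blocks $\alpha,\beta,\gamma$ with
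$$R^{-1}XR=\begin{pmatrix}\alpha&\gamma\\0&\beta\end{pmatrix},\qquad
x^{-D}\widehat Y^{-1}X\widehat Yx^D=\begin{pmatrix}\alpha&\gamma+\alpha S-S\beta\\0&\beta\end{pmatrix}.$$
Comparing orders at infinity in the second identity, we get
\begin{equation}\label{orders}
\alpha_{aa'}=O(x^{n_{a'}-n_a}),\quad\beta_{bb'}=O(x^{m_b-m_{b'}}),\quad(\gamma+\alpha S-S\beta)_{ab}=O(x^{-n_a-m_b}).
\end{equation}

In case (i), $\beta$ is a constant, and by subtracting a scalar from $X$ we may take $\beta=0$. The first estimate in (\ref{orders}) puts every row of $\alpha$ in $\mathcal U$. The third makes it orthogonal to $\mathcal W$. As $\Delta\neq0$, we get $\alpha=0$ and then $\gamma=0$.

In case (ii), $\alpha$ and $\beta$ are constant. The third estimate gives $\gamma=0$ and $\alpha\boldsymbol\mu_k=\boldsymbol\mu_k\beta$ for $k\leq\nu+\nu'-2$. These moments span all $r\times s$ matrices, so $\alpha$ and $\beta$ are the same scalar.

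In both cases $X$ is scalar. \qed

\begin{example}\rm
Case (i) applies to every $n\times n$ Toeplitz minor with consecutive columns in which more than $n$ rows are omitted between successive runs. For arbitrary $r,s$, take $\nu=rs^2$, $\nu'=r^2s$, $L=\nu+\nu'+1$, $f_a=x^{(a-1)L}$ and $g_b=x^{(b-1)rL}$. This is a Toeplitz minor of size $r^2s^2$ to which case (ii) applies. So the rank $r+s$ cannot be lowered for any $r$ and $s$.
\end{example}

\section{Biorthogonal rational functions and minimal orbits}
Let $\mathsf J$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. A lower Hessenberg matrix is the sum of $\mathsf J$ and a lower triangular matrix. The co-adjoint orbit of such a matrix $Q_0$ consists of the matrices $\mathsf J+(bQ_0b^{-1})_{\leq0}$, with $b$ invertible and upper triangular. The subscript denotes the lower triangular part, diagonal included.

By the theorem in the appendix of \cite{BG}, every irreducible orbit of the minimal dimension $2n-2$ contains a matrix
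\begin{equation}\label{Q0}
Q_0=\mathsf J+\diag(h_1,\dots,h_n)+\sum_{\alpha\geq1}E_{i_\alpha j_\alpha},\qquad j_\alpha=i_{\alpha-1}-\varepsilon_{\alpha-1}.
\end{equation}
Here $E_{ij}$ are matrix units, $\varepsilon_\alpha\in\{0,1\}$, $i_0=1$ and $i_{\alpha-1}<i_\alpha-\varepsilon_\alpha$. The last $i_\alpha$ equals $n$, and the first and last $\varepsilon_\alpha$ vanish. Some of the $h_j$ can be normalized to zero, but we leave them all arbitrary. The orbits solved in \cite{FG1,FG2,BG} are those with all $\varepsilon_\alpha=0$ and $h_1=\dots=h_{n-1}=0$.

Call $k$ an {\em overlap} if $k=i_\alpha-1$ for some $\alpha$ with $\varepsilon_\alpha=1$. Consider the path of indices
$$1\to i_1\ (\to i_1-1)\to i_2\ (\to i_2-1)\to\dots\to n,$$
in which the step to $i_\alpha-1$ is made only if $\varepsilon_\alpha=1$. Its vertices are distinct. Let $\varpi_k$ be the product of $x-h_j$ over the indices $j\leq k$ that are off the path. Define
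\begin{equation}\label{u}
u_1=1,\qquad u_{j'}=(x-h_j)u_j\ \text{ for each step }j\to j',\qquad u_j=1/\varpi_j\ \text{ for $j$ off the path},
\end{equation}
and let $U_k=\langle u_1,\dots,u_k\rangle$.

If $k$ is not an overlap, the vertices not exceeding $k$ form an initial segment of the path. If $k$ is an overlap, then $k\geq2$, neither of $k\pm1$ is an overlap, $\varpi_{k-1}=\varpi_k=\varpi_{k+1}$, and $\varpi_ku_k=(x-h_{k+1})\prod_{j<k}(x-h_j)$. Consequently
\begin{equation}\label{flag}
\varpi_kU_k=\begin{cases}\PP_k&\text{if $k$ is not an overlap},\\ \PP_{k-1}\oplus\C\,(x^k-\theta_kx^{k-1})&\text{if $k$ is an overlap},\end{cases}
\end{equation}
where $\theta_k=h_1+\dots+h_{k-1}+h_{k+1}$. The defect $\delta(U_k)$ is one in the first case and two in the second.

Let $\LL$ be a functional on $\C[x,1/\varpi_n]$ such that the determinants
$$\Delta_k=\det[\LL(u_ix^{j-1})]_{i,j=1}^k,\qquad k\leq n,$$
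are non-zero. Triangular factorization of the Gram matrix gives unique monic polynomials $p_i$ of degree $i-1$ and rational functions $r_j\in U_j$ with $\LL(p_ir_j)=\delta_{ij}$. Set
$$Q(\LL)_{ij}=\LL(x\,p_i\,r_j).$$
This is a lower Hessenberg matrix. The next theorem is proved in the Appendix.

\begin{theorem}\label{inverse}
{\bf (i)} The matrix $Q(\LL)$ lies in the orbit of (\ref{Q0}), for a suitable value of $h_n$.

\noindent{\bf (ii)} Let $Q$ lie in the orbit of (\ref{Q0}). Suppose that $e_1$ is cyclic for $Q$ and that $\varpi_n(Q)$ is invertible. Then the functional $\LL(\phi)=\phi(Q)_{11}$ has all $\Delta_k\neq0$, and $Q=Q(\LL)$.

\noindent{\bf (iii)} The Moser map $Q\mapsto((x\one-Q)^{-1})_{11}$ is birational from the orbit to the variety of fractions $q/\chi$, where $q,\chi$ are monic of degrees $n-1,n$ and the roots of $\chi$ have sum $\tr Q_0$.
\end{theorem}

The construction and part (i) apply equally to an infinite sequence $i_\alpha$, and then there is no exceptional entry $h_n$. In that case, and also when $n$ is finite and $\LL$ is supported on $n$ points, the flow (\ref{flow}) solves the Toda hierarchy on the orbit.

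To see this, let $\mathbf p,\mathbf r$ be the columns with entries $p_i,r_j$. Then $\pa_J\mathbf p=\mathsf A\mathbf p$ and $\pa_J\mathbf r^t=\mathbf r^t\mathsf B$, with $\mathsf A$ strictly lower and $\mathsf B$ upper triangular. Differentiating $\LL(\mathbf p\mathbf r^t)=\one$ gives $\mathsf A+\mathsf B=Q^J/J$. Therefore
$$J\,\pa_JQ=[(Q^J)_{<0},Q],\qquad J\,\pa_J\ln\Delta_k=-\sum_{i\leq k}(Q^J)_{ii}.$$
Thus the $\Delta_k$ are the Toda tau functions of the orbit.

\begin{theorem}\label{orbittau}
Let $\LL$ be semiclassical, with contours avoiding the poles of the $u_j$. On every minimal orbit, $\Delta_k$ is an isomonodromic tau function up to an elementary factor. The family has rank two if $k$ is not an overlap, and rank three if it is. At an overlap there is no $2\times2$ realization, provided that $d\geq2k+3$ and $\LL$ annihilates no non-zero ideal of $\C[x]$.
\end{theorem}
\proof Apply Theorems \ref{main} and \ref{converse} to $U=U_k$ and $W=\PP_k$, using (\ref{flag}). At an overlap, absorbing $1/\varpi_k$ into the weight gives $d_U=k$ and $d_W=k-1$, and preserves the first condition in (\ref{hyp}). \qed

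The finite lattices with simple spectrum $\lambda_1,\dots,\lambda_n$ disjoint from the poles of the $u_j$ are included in the first two assertions. One takes $V=V_\infty+\sum\ln(x-\lambda_i)$ and small loops around the $\lambda_i$.

\begin{example}\rm
The first overlap occurs for $n=4$, with $Q_0=\mathsf J+\diag(h_j)+E_{31}+E_{42}$. The path is $1\to3\to2\to4$, and
$$U_2=\langle1,\,x^2-(h_1+h_3)x\rangle,\qquad\Delta_2=(\mu_0\mu_3-\mu_1\mu_2)-(h_1+h_3)(\mu_0\mu_2-\mu_1^2).$$
Under the hypotheses of Theorem \ref{orbittau}, this is the tau function of a $3\times3$ system and has no $2\times2$ realization.
\end{example}

\section{Conclusion}
Every moment determinant of two spaces of rational functions, for a semiclassical weight, is isomonodromic, and the defects of the spaces control the rank. The results of \cite{BG} are the case of defect one. On a general minimal orbit the entries $h_j$ off the path become poles of the biorthogonal functions, and each overlap raises the rank of one tau function from two to three.

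Under (\ref{hyp}) the least rank is now known whenever $\delta(U)+\delta(W)\leq3$, and in the cases of Theorem \ref{sharp}. We have not determined it for every minor. Proposition \ref{bound} cannot do so, because $\varrho$ is at most the dimension of the span of $(U+xU)(W+xW)$, which may be far smaller than $N^2-1$. Our lower bounds also concern only realizations in the sense of Definition \ref{real}. They say nothing about systems obtained by a ramified change of the spectral variable or by a Laplace transform.

\section{Appendix: the inverse spectral problem on minimal orbits}
We prove Theorem \ref{inverse}. Note that the orbit of a matrix depends only on its lower triangular part.

\medskip\noindent{\bf Proof of (i).} Consider the operator on $U_n$ that multiplies by $x$ and then projects back by $\phi\mapsto\sum_ir_i\LL(p_i\phi)$. Its matrix in the basis $r_j$ is $Q(\LL)$. Let $X$ be its matrix in the basis $u_j$. Then $Q(\LL)=bXb^{-1}$ with $b$ upper triangular.

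For $j<n$ no projection is needed, because (\ref{u}) gives $xu_j=h_ju_j+u_{j'}$. If $j$ is on the path, $j'$ is its successor. If $j$ is off the path, $j'$ is the preceding index off the path, or $1$ if there is none. We have $j'>j$ exactly when $(j',j)=(i_\alpha,j_\alpha)$ for some $\alpha$. So $X$ and $Q_0$ have the same lower triangular part, except possibly at the entry $(n,n)$. \qed

\noindent{\bf Proof of (ii).} Write $Q=\mathsf J+(bQ_0b^{-1})_{\leq0}$. The matrix $X=b^{-1}Qb$ differs from $Q_0$ by a strictly upper triangular matrix, and $e_1$ is cyclic for it. Let $\EE_k=\langle e_1,\dots,e_k\rangle$ and $\iota(\phi)=\phi(X)e_1$. We claim that
\begin{equation}\label{claim}
\iota(U_k)=\EE_k,\qquad k=1,\dots,n.
\end{equation}
This is clear for $k=1$. Assume it for some $k<n$ that is not an overlap. Exactly one $\alpha$ satisfies $j_\alpha\leq k<i_\alpha$, so
$$\EE_k^+:=\EE_k+X\EE_k=\EE_k\oplus\C e_{i_\alpha}=\iota(\PP_{k+1}/\varpi_k).$$
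By dimension, $\iota$ is injective on $\PP_{k+1}/\varpi_k$. There are three cases.

{\em (a) The index $k+1$ is off the path.} Then $(X-h_{k+1})\EE_{k+1}\subset\EE_k^+$. Hence $\EE_{k+1}\subset\iota(\PP_{k+1}/\varpi_{k+1})$, and equality holds by dimension.

{\em (b) $k+1=i_\alpha$.} Then $\EE_{k+1}=\EE_k^+$ and $\varpi_{k+1}=\varpi_k$, so (\ref{claim}) holds for $k+1$.

{\em (c) The index $k+1$ is an overlap, so that $i_\alpha=k+2$.} There is a monic polynomial $\psi$ of degree $k$ such that $\iota(\psi/\varpi_k)$ is a non-zero multiple of $e_{k+2}$. The upper left $k\times k$ block of $X$ represents multiplication by $x$ on $\PP_k$ modulo $\psi$. So $\psi$ is its characteristic polynomial, and
$$\psi=x^k-(h_1+\dots+h_k)x^{k-1}+\cdots .$$
Column $k+2$ of $X$ has no non-zero entry below the diagonal. Thus
$$(X-h_{k+2})e_{k+2}\equiv X_{k+1,k+2}\,e_{k+1}\pmod{\EE_k}.$$
The coefficient $X_{k+1,k+2}$ is non-zero, since otherwise $\EE_k^+$ would be a proper invariant subspace containing $e_1$. Moreover
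$$(x-h_{k+2})\psi\equiv x^{k+1}-\theta_{k+1}x^k\pmod{\PP_k}.$$
By (\ref{flag}), this proves (\ref{claim}) for $k+1$. Adjoining $\psi/\varpi_k$ proves it for $k+2$, which is not an overlap. The induction is complete.

Since $b$ preserves every $\EE_k$, the claim also holds with $Q$ in place of $X$. So there are $r_j\in U_j$ with $r_j(Q)e_1=e_j$. Since $Q$ is lower Hessenberg, there are monic polynomials $p_i$ of degree $i-1$ with $e_1^tp_i(Q)=e_i^t$. Then $\LL(p_ir_j)=\delta_{ij}$ and $\LL(xp_ir_j)=Q_{ij}$. The first identity implies $\Delta_k\neq0$ for all $k$, and the second gives $Q=Q(\LL)$. \qed

\noindent{\bf Proof of (iii).} A generic point of the target is $\sum c_i/(x-\lambda_i)$, with $\sum c_i=1$ and $\sum\lambda_i=\tr Q_0$. Let $\LL(\phi)=\sum c_i\phi(\lambda_i)$. By the Cauchy--Binet formula, $\Delta_k$ is a homogeneous polynomial in the $c_i$ whose coefficients are products of two $k\times k$ evaluation determinants. For $k<n$ these are generically non-zero, because any $k$ of the $\lambda_i$ vary freely. For $k=n$ they are non-zero multiples of the Vandermonde determinant, by (\ref{flag}).

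So $Q(\LL)$ is defined, and it depends rationally on the fraction. It represents multiplication by $x$ on the functions on $\{\lambda_i\}$, in a basis with $r_1=1$. Hence $e_1$ is cyclic, the spectrum is $\{\lambda_i\}$, and the Moser map returns the given fraction. Comparing traces shows that the value of $h_n$ in (i) is the given one.

The conditions in (ii) therefore define a non-empty Zariski open subset of the orbit, which is an irreducible variety. By (ii), on that subset the Moser map is inverted by $\LL\mapsto Q(\LL)$. \qed

\end{document}
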